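# The post-Newtonian expansion of the Vlasov–Maxwell system to all orders and uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Kunze proved that the Darwin approximation describes the relativistic Vlasov–Maxwell system with error $O(c^{-3})$ on a short time interval. Bauer later reached $O(c^{-4})$. We prove a complete asymptotic expansion in $1/c$, including the initial layer, for any number of species and data of any size. It holds on every bounded time interval, and uniformly on $[0,\infty)$ whenever the limiting Vlasov–Poisson solution disperses. For the original data of Bauer and Kunze, the Darwin error in the distribution function is then $O(c^{-4}(1+t)^2)$, and both exponents are optimal.

## 1. Introduction

Put $\varepsilon=1/c$, $\langle t\rangle=1+t$ and $L(t)=\log(3+t)$. For finitely many species with charges $e_\sigma$ and charge-to-mass ratios $\kappa_\sigma$, we study
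$$
\begin{gathered}
\partial_tf_\sigma+\hat v\cdot\nabla_xf_\sigma+\kappa_\sigma(E+\varepsilon\hat v\times B)\cdot\nabla_vf_\sigma=0,\qquad \hat v=v/\sqrt{1+\varepsilon^2|v|^2},\\
\varepsilon\partial_tE=\operatorname{curl}B-4\pi\varepsilon j,\quad \varepsilon\partial_tB=-\operatorname{curl}E,\quad \operatorname{div}E=4\pi\rho,\quad\operatorname{div}B=0,\\
J=(\rho,j)=\sum_\sigma e_\sigma\int(1,\hat v)f_\sigma\,dv .
\end{gathered}\tag{RVM}
$$
We write $F=(E,B)$ and usually omit $\sigma$. The data $f^\circ\ge0$ are smooth and supported in $Q_{R_0}$, where $R_0\geq 1$ and $Q_r=\{(x,v)\in\mathbb R^6:|x|,|v|\le r\}$.

Let $(f_0,E_0)$ be the Vlasov–Poisson solution with data $f^\circ$, and let $(\rho_0,j_0)$ be its sources. By the classical theory [Pf, LP], it is global and smooth.

### 1.1 Known results

The Newtonian limit $c\to\infty$ is due to Asano–Ukai [AU], Degond [D] and Schaeffer [Sc].

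For one species ($e=\kappa=1$), Bauer and Kunze [BK] set $B_1=\operatorname{curl}\int j_0\,|x-y|^{-1}dy$ and define $(f_2,E_2)$ by $f_2(0)=0$ and
$$
\begin{gathered}
\partial_tf_2+v\cdot\nabla_xf_2+E_0\cdot\nabla_vf_2=\tfrac12|v|^2v\cdot\nabla_xf_0-(E_2+v\times B_1)\cdot\nabla_vf_0,\\
E_2=-\nabla\!\int\Big(\frac{\rho_2}{|x-y|}+\frac{|x-y|}2\partial_t^2\rho_0\Big)dy-\int\frac{\partial_tj_0}{|x-y|}dy,\qquad\rho_2=\int f_2\,dv .
\end{gathered}\tag{1.1}
$$
The Darwin approximation is $(f^D,E^D,B^D)=(f_0+\varepsilon^2f_2,\,E_0+\varepsilon^2E_2,\,\varepsilon B_1)$. They prove that the solution of (RVM) with the same initial data differs from it by $O(c^{-3})$ on a possibly short time interval. The estimate for $E$ is local in $x$.

The best order known to me is that of Bauer [B1, B2]. For two species he adds the radiation reaction, adapts the initial fields to one more order, and obtains the error $O(c^{-4})$, locally in time.

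Near homogeneous equilibria there are results for longer times. Han-Kwan, Nguyen and Rousset [HNR] construct Darwin approximations of arbitrary order for the *linearized* system on the torus. They deduce nonlinear stability bounds for times polynomial in $c$. Smith [Sm] treats the uniform-in-time electrostatic limit of a linearized system.

A recent preprint [O] proves large-data global regularity for one species at fixed $c$. We do not use it.

### 1.2 Hypotheses

**Time interval.** Let $I=[0,T]$ with arbitrary $T>0$, or $I=[0,\infty)$. We assume that for some $\nu\in(0,1)$,
$$
\|E_0(t)\|_\infty+\langle t\rangle\|\nabla E_0(t)\|_\infty\le C\langle t\rangle^{-1-\nu}\qquad(t\in I).\tag{D}
$$
This is automatic when $I$ is bounded. For $I=[0,\infty)$, see Proposition 3.

Fix any $K\ge4R_0+4\max|\kappa_\sigma|\int_I\|E_0\|_\infty\,dt$, and put
$$
\Gamma=\{(t,x):t\in I,\ |x|\le K\langle t\rangle\},\qquad |w|_m(t)=\max_{|\alpha|\le m}\ \sup_{|x|\le K\langle t\rangle}\langle t\rangle^{|\alpha|}|\partial_x^\alpha w(t,x)| .
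$$

**Initial fields.** The retarded field of a source $J$ is
$$
\mathrm{Ret}_\varepsilon[J]=(-\nabla\phi-\varepsilon\partial_tA,\ \operatorname{curl}A),\qquad(\phi,A)=\int(\rho,\varepsilon j)(t-\varepsilon|z|,x-z)\frac{dz}{|z|}.
$$
If $J\sim\sum\varepsilon^kJ_k$, the Taylor coefficients of this field are
$$
\begin{gathered}
E_k=-\nabla\phi_k-\partial_tA_{k-1},\qquad B_k=\operatorname{curl}A_k,\\
(\phi_k,A_k)=\sum_{l\ge0}\frac{(-1)^l}{l!}\int|x-y|^{l-1}\,\partial_t^l(\rho_{k-l},\,j_{k-1-l})(t,y)\,dy,
\end{gathered}\tag{1.2}
$$
where terms with a negative index vanish.

A *prehistory* is a smooth source $J^-(\varepsilon,t,x)$ on $[0,1]\times(-\infty,0]\times\mathbb R^3$, supported in $|x|\le R_0$, such that $\partial_t\rho^-+\operatorname{div}j^-=0$ and $\rho^-|_{t=0}=\rho_0(0)$. We fix any prehistory and prescribe
$$F(0)=\mathrm{Ret}_\varepsilon[J^-](0).$$

A static charge distribution gives the Coulomb data $(E_0(0),0)$. The choice
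$$
\rho^-=\rho_0(0)+t\,\partial_t\rho_0(0)+\tfrac12t^2\partial_t^2\rho_0(0),\qquad j^-=j_0(0)+t\,\partial_tj_0(0)\tag{1.3}
$$
gives exactly the data of [BK]. Indeed, for (1.3) the expansion (1.2) terminates, and $\phi_1$ and $A_2$ are constant. What remains at $t=0$ is $(E^D(0),B^D(0))$.

### 1.3 Results

We use the velocity $u=\hat v$ as a variable. With $\gamma=(1-\varepsilon^2|u|^2)^{-1/2}$, the particle density in $(x,u)$ is $h(t,x,u)=\gamma^5f(t,x,\gamma u)$.

**Theorem 1 (all orders).** *Assume (D). There is $c_0$ such that for $c\ge c_0$, (RVM) has a unique smooth solution on $I$. Its particles stay in $|x|\le K\langle t\rangle/2$, $|u|\le K/2$. There are smooth coefficients, independent of $c$, such that for all $N,m\ge0$, $t\in I$ and $c\ge c_0$,*
$$
\Big|F-\sum_{k\le N}c^{-k}\big(F_k(t)+\tilde F_k(ct)\big)\Big|_m\le C_{N,m}\,c^{-N-1}\langle t\rangle^{-2},
$$
$$
\Big|J-\sum_{k\le N}c^{-k}\big(J_k(t)+\tilde J_k(ct)\big)\Big|_m\le C_{N,m}\,c^{-N-1}\langle t\rangle^{-3},
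$$
$$
\Big\|h(t)-\sum_{k\le N}c^{-k}\big(h_k(t)+\tilde h_k(ct)\big)\Big\|_\infty\le C_N\big(L(t)/c\big)^{N+1}.
$$
*Here $F_0=(E_0,0)$ and $h_0=f_0$. The fields $F_k$ are given by (1.2) and satisfy $|F_k|_m\le C_{k,m}\langle t\rangle^{-2}$. The initial layer terms, marked with a tilde, vanish for $k=0$. For each $k$ there is $\tau_k$ such that they vanish on $\Gamma$ when $ct\ge\tau_k$.*

Uniqueness is meant among $C^1$ solutions for which $f$ has compact support, locally uniformly in $t$.

**Theorem 2 (sharp Darwin error).** *Take one species with the initial data of [BK], and assume (D). For $c\ge c_0$ and $t\in I$,*
$$
\|(f-f^D)(t)\|_\infty\le Cc^{-4}\langle t\rangle^2,\qquad \|(B-B^D)(t)\|_{L^\infty(\mathbb R^3)}\le Cc^{-3},
$$
$$
|E-E^D|_m\le C_m\big(c^{-4}\langle t\rangle^{-2}+c^{-3}\mathbf 1_{\{ct\le \tau_3\}}\big),\qquad|B-B^D|_m\le C_mc^{-3}\langle t\rangle^{-2}.
$$
*If $I=[0,\infty)$ and $f^\circ\not\equiv0$, then for all large $t$,*
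$$
\lim_{c\to\infty}c^4\|(f-f^D)(t)\|_\infty\ge C^{-1}t^2/L(t)^2 .
$$

**Proposition 3.** *Among smooth nonnegative data supported in $Q_{R_0}$, those satisfying (D) on $[0,\infty)$ form a $C^2$-open set. This set contains $0$ and all spherically symmetric one-species data, of any size.*

To my knowledge, three things are new:

- the validity of the expansion for the nonlinear system at every order beyond Bauer's;
- its uniformity for all time, already at the Darwin order, on a set that includes large non-symmetric data;
- the optimal Darwin error for the data of [BK].

We do not claim that the series converges, or that (D) holds on $[0,\infty)$ for all data.

The proof treats (RVM) as a fixed point problem for the field on $\Gamma$. The main step is a pair of Volterra estimates with an integrable kernel and no loss of derivatives (Proposition 6). They use the division of derivatives of Glassey and Strauss [GS], the change of variables of Bardos and Degond [BD], and a logarithmic comparison of trajectories in the spirit of Loeper [Lo].

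## 2. The fixed point problem

From now on $0\le\varepsilon\le1/(8K)$. Constants in $\lesssim$ are independent of $\varepsilon$ and $t$.

Choose $\chi\in C_c^\infty(\{|\cdot|<K\})$ equal to $1$ on $\{|\cdot|\le K/2\}$. For a smooth field $F$ on $\Gamma$, put $F^\chi=\chi(x/\langle t\rangle)F$. Let $h=h^F\ge0$ solve
$$
Sh+\operatorname{div}_u(ah)=0,\qquad S=\partial_t+u\cdot\nabla_x,\qquad a=\Pi(\varepsilon,u)F^\chi(t,x),\tag{2.1}
$$
where
$$
\Pi(\varepsilon,u)(E,B)=\kappa\chi(u)\gamma^{-1}\big(E+\varepsilon u\times B-\varepsilon^2(u\cdot E)u\big).
$$
The datum is $h^\circ=\gamma^5f^\circ(x,\gamma u)$. It is smooth and even in $\varepsilon$, and it is supported in $Q_{R_0}$. Where the cutoffs equal $1$, (2.1) is the Vlasov equation. Characteristics starting in $Q_K$ stay in $|u|\le K$, $|x|\le K\langle t\rangle$.

Let $J^F=\sum e_\sigma\int(1,u)h_\sigma\,du$ for $t\ge0$, and $J^F=J^-$ for $t<0$. Define
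$$\mathcal TF=\mathrm{Ret}_\varepsilon[J^F]\big|_\Gamma .$$

With $n=z/|z|$, set
$$
R[W,w](t,x)=\int_{\varepsilon|z|\le t}\int W(z,u)\,w(t-\varepsilon|z|,x-z,u)\,du\,dz .
$$
If $(t,x)\in\Gamma$ and $w$ is supported over $\Gamma$, then on the support of the integrand the retarded time $s=t-\varepsilon|z|$ satisfies
$$
|z|\le2K\langle t\rangle,\qquad\langle s\rangle\ge\tfrac34\langle t\rangle,\qquad s\ge t/2\ \text{ if }t\ge1.\tag{2.2}
$$

Write $w^{\rm ret}=w(t-\varepsilon|z|,x-z,u)$. The chain rule gives the division identities
$$
(\varepsilon\partial_tw)^{\rm ret}=\varepsilon\,\frac{u\cdot\nabla_zw^{\rm ret}+(Sw)^{\rm ret}}{1-\varepsilon n\cdot u},\qquad(\nabla_xw)^{\rm ret}=-\nabla_zw^{\rm ret}-n(\varepsilon\partial_tw)^{\rm ret} .\tag{2.3}
$$
The denominator is at least $7/8$ for $|u|\le K$.

**Lemma 4.** *For $\varepsilon>0$, the field $\mathrm{Ret}_\varepsilon[J^F]$ is smooth on $I\times\mathbb R^3$. It solves Maxwell's equations with source $J^F$ and the prescribed initial fields. Moreover, for $\varepsilon\geq0$,*
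$$
\mathcal TF=\Lambda+\sum_\sigma\big(R[W_2,h]+\varepsilon R[W_1,F^\chi h]\big).\tag{2.4}
$$
*The kernel $W_i$ is $|z|^{-i}$ times a smooth function of $(\varepsilon,n,u)$. The term $\Lambda$ is independent of $F$, and $|\Lambda|_m\lesssim\mathbf 1_{\{t\le1\}}$ for every $m$.*

*Proof.* For $\varepsilon=0$, (2.4) is Coulomb's formula with $\Lambda=0$. Let $\varepsilon>0$ and $\tau=t/\varepsilon$.

Write the potentials in polar coordinates and split the integral at $|z|=\tau$. This shows that they are smooth for $t\ge0$. The boundary terms in their first derivatives carry a factor $\tau$, so the field at $t=0$ is $\mathrm{Ret}_\varepsilon[J^-](0)$. Since $\rho$ is continuous across $t=0$, the continuity equation holds in distributions. The Lorenz gauge condition and Maxwell's equations follow.

In the region $|z|\le\tau$, apply (2.3) to the derivatives of $h$. Insert $Sh=-\operatorname{div}_u(ah)$ and integrate by parts in $z$ and $u$. This produces the two $R$-terms, together with boundary terms
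$$\tau\int_{S^2}\int\psi(\varepsilon,n,u)\,h^\circ(x-\tau n,u)\,du\,dn,\qquad\psi\text{ smooth}.$$

Let $\Lambda$ be the sum of these boundary terms and the contribution of $|z|\ge\tau$. It depends only on $h^\circ$ and $J^-$. Since $\varepsilon\partial_t=\partial_\tau$, it is a smooth function of $(\varepsilon,\tau,x)$ up to $\varepsilon=0$. It vanishes unless $\tau\le|x|+R_0$, which on $\Gamma$ forces $\tau\le2K$ and $t\le1/4$. The bound follows by compactness. ∎

## 3. Characteristics

For $m\ge1$ define
$$
\|F\|_m=|F|_m+\langle t\rangle|\varepsilon\partial_tF|_{m-1},\qquad Y_m(t)=1+\int_0^t\|F\|_m\,ds .
$$
Let $\mathcal A_m(M)$ be the set of smooth fields on $\Gamma$ with $\|F\|_m\le M\langle t\rangle^{-1-\nu}$. On this set $Y_m\lesssim1$. In Sections 3 and 4, constants may depend on $m$ and $M$, but not otherwise on the fields.

In the variables $(\xi,u)=(x/\langle t\rangle,u)$, the characteristic flow $\Psi_t(\zeta)=(\Xi_t,U_t)$, with $\Psi_0(\zeta)=\zeta$, solves
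$$
(\langle t\rangle\Xi)'=U,\qquad U'=b(t,\Xi,U),\qquad b(t,\xi,u)=a(t,\langle t\rangle\xi,u).\tag{3.1}
$$
The $C^i(\mathbb R^6)$ norms of $b(t)$ and $\operatorname{div}_ub(t)$ are $\lesssim|F|_i(t)$.

We repeatedly use the following linear estimate. Suppose that $(\langle t\rangle p)'=q$ and $|q'|\le\ell\,(|p|+|q|)+\eta$ on $[t_0,t]$. Then $p(t)$ is an average of $p(t_0)$ and values of $q$. Gronwall's lemma therefore gives
$$
\max(|p|,|q|)(t)\le\Big(\max(|p|,|q|)(t_0)+\int_{t_0}^t\eta\Big)\exp\Big(2\int_{t_0}^t\ell\Big).\tag{3.2}
$$

**Lemma 5.** *Let $m\ge1$ and $F\in\mathcal A_{\max(m-1,1)}(M)$.*

*(a) We have $|D^i\Psi_t|\lesssim1$ for $1\le i<m$, and $|D^m\Psi_t|\lesssim Y_m$.*

*(b) There are $T_0<T_1$, uniform over $\mathcal A_1(M)$, with the following property. The map $\Theta_t$, defined as $\Psi_t$ for $t\le T_1$ and as $(\Xi_t,\Xi_{T_0})$ for $t>T_1$, is a diffeomorphism of $\mathbb R^6$ with $|D\Theta_t^{-1}|\lesssim1$.*

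*(c) There is $\mu=\mu(m)\geq0$ such that, for smooth $\psi$ on $\{|u|\le K\}$,*
$$
\Big|\int\psi(u)h\,du\Big|_{m-1}\lesssim\langle t\rangle^{-3}Y_m\|\psi\|_{C^{m-1}},\qquad\|h(t)\|_{C^m}\lesssim\langle t\rangle^\mu Y_m .
$$

*(d) Let $F,G\in\mathcal A_1(M)$ and $d(t)=\int_0^t|F-G|_0$. Then $|\Psi_t^F-\Psi_t^G|\lesssim d(t)$ and*
$$
\|(h^F-h^G)(t)\|_\infty\lesssim\int_0^t|F-G|_0\,\big(1+\|\nabla_uh^G\|_\infty\big)\,ds .
$$

*Proof.* (a) Differentiate (3.1) $i$ times in $\zeta$ and apply (3.2) with $\ell=C|F|_1$. The source $\eta$ is bounded by $|F|_i$ times a polynomial in derivatives of $\Psi$ of orders $1,\dots,i-1$. Induct on $i$.

(b) For $t\le T_1$, apply Gronwall's lemma backwards in time.

For $t>T_1$, parametrize characteristics by their position $(\xi_0,u_0)$ at time $T_0$. Choose $T_0$ so that $M\int_{T_0}^\infty\langle s\rangle^{-1-\nu}ds$ is small. Then (3.2) gives $|\partial U_t/\partial u_0-\mathrm{Id}|\le1/4$. Take $\langle T_1\rangle=4\langle T_0\rangle$. Since
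$$\frac{\partial\Xi_t}{\partial u_0}=\langle t\rangle^{-1}\int_{T_0}^t\frac{\partial U_s}{\partial u_0}\,ds,$$
we get $|\partial\Xi_t/\partial u_0-\mathrm{Id}|\le1/2$ everywhere. Hence $(\xi_0,u_0)\mapsto(\Xi_t,\xi_0)$ is a global diffeomorphism with uniformly Lipschitz inverse. Compose it with $\Psi_{T_0}$.

(c) For $w$ supported in $Q_K$, the image of $w\,d\zeta$ under $\Xi_t$ has density
$$
P_tw(\xi)=\int_{|y|\le K}\frac{w}{|\det D\Theta_t|}\big(\Theta_t^{-1}(\xi,y)\big)\,dy .\tag{3.3}
$$
In $m-1$ derivatives of this expression, $D^m\Theta_t$ occurs at most linearly. Thus $\|P_tw\|_{C^{m-1}}\lesssim Y_m\|w\|_{C^{m-1}}$. The first bound follows from
$$
\int\psi h\,du=\langle t\rangle^{-3}P_t\big(h^\circ\psi(U_t)\big)(x/\langle t\rangle).\tag{3.4}
$$

For the second bound, put $Z=\int_0^t(\operatorname{div}_ub)(s,\Psi_s)\,ds$. Then
$$h(t,\langle t\rangle\Xi_t,U_t)=h^\circ\exp(-Z),\qquad\det D\Psi_t=\langle t\rangle^{-3}\exp Z\gtrsim\langle t\rangle^{-3}.$$
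Compose the first identity with $\Psi_t^{-1}$ and differentiate $m$ times. The derivatives $D^m\Psi_t$ and $D^mZ$ are $O(Y_m)$ and occur at most linearly. All other factors grow at most polynomially in $t$.

(d) The first bound follows from (3.2). The difference $h^F-h^G$ solves (2.1) with field $F$, zero data and source $-\operatorname{div}_u((a^F-a^G)h^G)$. Integrate this equation along characteristics. ∎

## 4. Two Volterra estimates

Put $\omega(t)=L(t)\langle t\rangle^{-2}$. This weight is integrable, and $\omega\lesssim\langle t\rangle^{-1-\nu}$.

**Proposition 6.** *(i) If $m\ge2$ and $F\in\mathcal A_{m-1}(M)$, then*
$$
|\mathcal TF|_{m-1}\lesssim\langle t\rangle^{-2}Y_m,\qquad\|\mathcal TF\|_m\lesssim\omega Y_m .
$$
*(ii) If $F,G\in\mathcal A_1(M)$ and $d(t)=\int_0^t|F-G|_0$, then, uniformly in $\lambda\in(0,1]$,*
$$
|\mathcal TF-\mathcal TG|_0\lesssim\omega d,\qquad|\mathcal TF-\mathcal TG|_0\lesssim\langle t\rangle^{-2}\big(\lambda+(1+|\log\lambda|)\,d\big).
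$$

*Proof.* We use (2.2) throughout. Lemma 5(c) with $m=1$ gives $\int h\,du\lesssim\langle t\rangle^{-3}$. Substituting $s=t-\varepsilon|z|$, we obtain for every function $g(s)\ge0$
$$
\varepsilon R[|z|^{-1},gh]\lesssim\langle t\rangle^{-2}\int_0^tg(s)\,ds.\tag{4.1}
$$

Let $\theta$ be smooth, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. At a fixed time we split a kernel $W$ into its *near part* $\theta(z/r)W$ and its *far part* $(1-\theta(z/r))W$. For $t\le1$ we take $r=4K$, so the far part does not contribute.

**Proof of (i).** Let $|\beta|\le m-1$ and $l\in\{0,1,2\}$. Suppose that a kernel $W$ and its $u$-derivatives are $O(|z|^{-i})$. Lemma 5(c) and $|F|_{m-1}\lesssim\langle t\rangle^{-1}$ give, at the retarded time,
$$
\Big|\int W\,\partial_x^\beta\big((F^\chi)^{\otimes l}h\big)\,du\Big|\lesssim|z|^{-i}\langle t\rangle^{-3-l-|\beta|}Y_m(t).\tag{4.2}
$$
Spatial derivatives commute with $R$, and both terms of (2.4) have $i+l=2$. Integrating (4.2) over $|z|\le2K\langle t\rangle$ proves the first estimate.

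Now apply $\partial_x^\alpha$, $|\alpha|=m$, to (2.4), and then split the kernels. For $t>1$ take $r=\langle t\rangle^{-\mu-m-2}$.

*Near part.* The term in which all $m$ derivatives fall on $F^\chi$ is $\lesssim\langle t\rangle^{-2-m}Y_m$ by (4.1). By the second bound of Lemma 5(c), every other term is
$$\lesssim(r+r^2)\langle t\rangle^\mu Y_m\lesssim\langle t\rangle^{-2-m}Y_m .$$

*Far part, $t>1$.* Write $\partial^\alpha=\partial_{x_i}\partial^\beta$. Apply (2.3) to $\partial_{x_i}$, use $[S,\partial^\beta]=0$ and (2.1), and integrate by parts in $z$ and $u$. By (2.2) there are no boundary terms. Two types of term result.

The first type is $R[W,\partial^\beta((F^\chi)^{\otimes l}h)]$ with $l\in\{0,1,2\}$. Here $W$ and its $u$-derivatives are $O(|z|^{l-3})$ and vanish for $|z|\le r$. By (4.2), such a term is
$$\lesssim\langle t\rangle^{-2-m}\big(1+\log(\langle t\rangle/r)\big)Y_m\lesssim\langle t\rangle^{-m}\omega Y_m.$$

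The second type is $\varepsilon R[W,\partial^\beta((\varepsilon SF^\chi)h)]$, where $W$ and its $u$-derivatives are $O(|z|^{-1})$. The factor $\varepsilon SF^\chi$ is affine in $u$, and $|\varepsilon SF^\chi|_i\lesssim\langle t\rangle^{-1}\|F\|_{i+1}$. If all of $\partial^\beta$ falls on this factor, use (4.1). Otherwise use $F\in\mathcal A_{m-1}(M)$ and Lemma 5(c). In both cases the term is $\lesssim\langle t\rangle^{-2-m}Y_m$.

Hence $|\mathcal TF|_m\lesssim\omega Y_m$. Finally, Maxwell's equations give, for every $m\ge1$,
$$
\|\mathcal TF\|_m\le C_*|\mathcal TF|_m+4\pi\varepsilon\langle t\rangle|j^F|_{m-1},\tag{4.3}
$$
with an absolute constant $C_*\geq1$. Lemma 5(c) completes the proof of (i).

**Proof of (ii).** The term $\Lambda$ cancels in the difference.

*Near part.* Write $F^\chi h^F-G^\chi h^G=(F-G)^\chi h^F+G^\chi(h^F-h^G)$. By (4.1) and Lemma 5(c),(d), the difference of the near parts is
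$$
\lesssim\big(\langle t\rangle^{-2}+(r+r^2)\langle t\rangle^\mu\big)\,d.\tag{4.4}
$$
Alternatively, if $r\le\langle t\rangle$, each near part separately is $\lesssim r\langle t\rangle^{-3}$.

*Far part, $t>1$ and $0<r\le\langle t\rangle$.* Put $X_s=\langle s\rangle\Xi_s$. For $\zeta\in Q_{R_0}$, the function $s\mapsto s+\varepsilon|x-X_s(\zeta)|$ has slope in $[7/8,9/8]$. It takes the value $t$ at a unique $s=s(\zeta)\in[t/2,t]$. With $z=x-X_s$, we have the Liénard–Wiechert formula
$$
R[W,wh](t,x)=\int h^\circ(\zeta)\,\frac{W(z,U_s)}{1-\varepsilon n\cdot U_s}\,w(s,X_s)\,d\zeta\tag{4.5}
$$
for continuous $W$ and $w$. To verify it, integrate both sides against a test function of $t$ and substitute $t=s+\varepsilon|x-y|$, where $y$ is the source position. Along a characteristic, $dt/ds=1-\varepsilon n\cdot U_s$.

Reading (4.5) from right to left gives
$$
\int h^\circ\,(r+|z|)^{-i}\,d\zeta\lesssim
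\begin{cases}\langle t\rangle^{-i},&i=1,2,\\ \langle t\rangle^{-3}\big(1+\log(\langle t\rangle/r)\big),&i=3.\end{cases}\tag{4.6}
$$

We now compare (4.5) for $F$ and $G$ at the same label $\zeta$. Lemma 5(d) and the slope bound yield
$$
|s_F-s_G|\lesssim\varepsilon\langle t\rangle d,\qquad|z_F-z_G|\lesssim\langle t\rangle d,\qquad|U^F_{s_F}-U^G_{s_G}|\lesssim d .
$$
Since $|\varepsilon\partial_tG^\chi|+|\nabla G^\chi|\lesssim\langle t\rangle^{-2}$, it follows that
$$
|F^\chi(s_F,x-z_F)-G^\chi(s_G,x-z_G)|\lesssim|F-G|_0(s_F)+\langle t\rangle^{-1}d .
$$

The far part of $W_i/(1-\varepsilon n\cdot u)$ and its $u$-gradient are $O((r+|z|)^{-i})$. Its $z$-gradient is $O((r+|z|)^{-i-1})$. Join $z_F$ to $z_G$ by a path of length $\lesssim|z_F-z_G|$ on which $|z|\ge\min(|z_F|,|z_G|)$. The two values of this kernel then differ by at most a constant times
$$
d\sum_{z\in\{z_F,z_G\}}\Big(\langle t\rangle(r+|z|)^{-i-1}+(r+|z|)^{-i}\Big).
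$$
Integrate against $h^\circ$. Use (4.5) and (4.1) for the term containing $|F-G|_0(s_F)$, and (4.6) for the others. The far parts differ by
$$
\lesssim\langle t\rangle^{-2}\big(1+\log(\langle t\rangle/r)\big)\,d .
$$

For $t>1$, the choice $r=\langle t\rangle^{-\mu-2}$ gives the first estimate in (ii), and $r=\lambda\langle t\rangle$ gives the second. For $t\le1$, both follow from (4.4). ∎

## 5. Approximate solutions of every order

Let $\mathcal S^p$ be the class of smooth functions on $[0,\varepsilon_1]\times\Gamma$, for some $\varepsilon_1>0$, such that
$$|\partial_\varepsilon^i\partial_t^l\partial_x^\alpha w|\lesssim\langle t\rangle^{p-l-|\alpha|}\qquad\text{for all }i,l,\alpha .$$
Equivalently, $\langle t\rangle^{-p}w$ is bounded with all derivatives in $(\varepsilon,\log\langle t\rangle,\xi)$. For a family that is smooth in $\varepsilon$, the notation $O(\varepsilon^k)$ means that its Taylor coefficients of order less than $k$ vanish.

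### 5.1 The Newtonian solution and its linearization

We first show that $F_0=(E_0,0)$ belongs to $\mathcal S^{-2}$. By the choice of $K$, the Newtonian characteristics from $Q_{R_0}$ satisfy $|\Xi|,|U|\le K/4$. So at $\varepsilon=0$ we have $\mathcal TF_0=F_0$. By (D), $F_0\in\mathcal A_1(M)$ for some $M$.

Proposition 6(i) and Gronwall's lemma show, by induction on $m$, that every $Y_m$ is bounded. Hence $|E_0|_m\lesssim\langle t\rangle^{-2}$ and $|\int\psi f_0\,du|_m\lesssim\langle t\rangle^{-3}$ for all $m$ and all smooth $\psi$. The bounds for time derivatives follow by induction from
$$
\partial_t\!\int\psi f_0\,du=-\operatorname{div}\!\int u\psi f_0\,du+\kappa E_0\cdot\!\int\nabla\psi\,f_0\,du,\qquad|\partial_t^lE_0|_m\lesssim\langle t\rangle|\partial_t^l\rho_0|_m .
$$

Next, for a field $H$ with electric part $H^E$, solve along the Newtonian flow
$$
(\langle t\rangle\delta\Xi)'=\delta U,\qquad\delta U'=Db(t,\Psi_t)(\delta\Xi,\delta U)+\kappa H^E(t,\langle t\rangle\Xi_t),\tag{5.1}
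$$
with zero initial data. The resulting variation of the charge density is
$$\delta\rho=-\langle t\rangle^{-3}\sum_\sigma e_\sigma\operatorname{div}_\xi P_t(f^\circ\delta\Xi_t).$$
Define $\mathcal LH=(-\nabla|x|^{-1}*\delta\rho,\,0)$.

**Lemma 7.** *The operator $1-\mathcal L$ is bijective on the $\varepsilon$-independent fields in $\mathcal S^{-2}$.*

*Proof.* Let $[H]_m(t)$ be the $C^{m,1/2}$ norm of $\xi\mapsto H(t,\langle t\rangle\xi)$ on $|\xi|\le K$. By (3.2), the forward fundamental matrix of (5.1) is bounded together with all its $\zeta$-derivatives. Therefore $\|\delta\Xi_t\|_{C^{m,1/2}(Q_{R_0})}\lesssim\int_0^t[H]_m$.

By (3.3), $P_t$ is uniformly bounded on $C^{m,1/2}$. By Schauder's estimate, $w\mapsto\nabla|\xi|^{-1}*\operatorname{div}w$ is bounded on $C^{m,1/2}$ functions with support in a fixed ball. Hence
$$
[\mathcal LH]_m(t)\le C_m\langle t\rangle^{-2}\int_0^t[H]_m\,ds .
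$$
Gronwall's lemma gives injectivity.

For $G\in\mathcal S^{-2}$, iteration gives $[\mathcal L^iG]_m\lesssim\langle t\rangle^{-2}C_m^i/i!$. So $H=\sum_i\mathcal L^iG$ solves $H=G+\mathcal LH$, and $[H]_m\lesssim\langle t\rangle^{-2}$ for all $m$.

Finally, suppose $\langle t\rangle^2H$ has $l$ derivatives in $\log\langle t\rangle$ that are bounded with all their spatial derivatives. By (5.1), $\delta\Xi$ then has $l+1$ such derivatives. By (3.3), so does $\langle t\rangle^2\mathcal LH$, and hence so does $\langle t\rangle^2H$. Thus $H\in\mathcal S^{-2}$. ∎

### 5.2 Two-scale fields

A *two-scale field* has the form
$$G=\bar G(\varepsilon,t,x)+\tilde G(\varepsilon,t/\varepsilon,x).$$
The *outer part* $\bar G$ lies in $\mathcal S^{-2}$ and equals $F_0$ at $\varepsilon=0$. The *layer part* $\tilde G(\varepsilon,\tau,x)$ is smooth on $[0,\varepsilon_1]\times[0,\infty)\times\mathbb R^3$ and vanishes for $\tau\ge|x|+C$, for some $C$. On $\Gamma$ it therefore vanishes for $\tau\ge\tau_*:=2(K+C)$.

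**Lemma 8.** *Let $G$ be a two-scale field. After decreasing $\varepsilon_1$, the following hold.*

*(a) We have $h^G=\bar h(\varepsilon,t)+\tilde h(\varepsilon,t/\varepsilon)$. The function $\bar h$ solves (2.1) with field $\bar G$ and with data smooth in $(\varepsilon,x,u)$. Its source $\bar J$ lies in $\mathcal S^{-3}$. The function $\tilde h$ is smooth and compactly supported. If $\tilde G=O(\varepsilon^p)$ with $p\geq0$, then $\tilde h=O(\varepsilon^{p+1})$.*

*(b) $\mathcal TG$ is a two-scale field. Its outer part is $\mathrm{Ret}_\varepsilon[\bar J]$, for a smooth extension of $\bar J$ to $t<0$. Its layer part is $O(\varepsilon)$.*

*(c) Add to $G$ a term $\varepsilon^k(H+\tilde H)$, where $k\ge1$, $H\in\mathcal S^{-2}$, $\tilde H$ is a layer part, and both are independent of $\varepsilon$. Then the outer part of $\mathcal TG$ changes by $\varepsilon^k\mathcal LH+O(\varepsilon^{k+1})$, and its layer part changes by $O(\varepsilon^{k+1})$. The functions $\bar h$ and $\tilde h$ change by $O(\varepsilon^k)$.*

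*Proof.* (a) In the fast time $\tau$, the characteristics solve
$$
\frac{d}{d\tau}(X,U)=\varepsilon\Big(U,\ \Pi(\varepsilon,U)\,\chi\big(\tfrac{X}{1+\varepsilon\tau}\big)\big(\bar G(\varepsilon,\varepsilon\tau,X)+\tilde G(\varepsilon,\tau,X)\big)\Big).\tag{5.2}
$$
On bounded $\tau$-intervals this flow is smooth up to $\varepsilon=0$, where it is the identity. The same is true with $\tilde G$ omitted. If $\tilde G=O(\varepsilon^p)$, the two flows differ by $O(\varepsilon^{p+1})$.

Let $\bar h$ be the solution of (2.1) with field $\bar G$ that equals $h^G$ for $t\ge\varepsilon\tau_*$. Put $\tilde h(\varepsilon,\tau)=(h^G-\bar h)(\varepsilon\tau)$. These definitions do not change if $\tau_*$ is increased. The properties of (5.2) give the assertions about $\bar h(0)$ and $\tilde h$. For small $\varepsilon$, $\bar h(0)$ is supported in $Q_{2R_0}$.

Now differentiate (3.1), with field $\bar G$, in $(\varepsilon,\zeta)$ and apply (3.2). All these derivatives of the flow are bounded on $Q_K$. The equations $\langle t\rangle\partial_t\Xi=U-\Xi$ and $\langle t\rangle\partial_tU=\langle t\rangle b$ then bound all mixed derivatives involving $\log\langle t\rangle$. Formulas (3.3) and (3.4), used separately on $t\le T_1$ and $t>T_1$, give $\bar J\in\mathcal S^{-3}$.

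(b) Extend $\bar J$ to $t<0$ by Seeley's operator [Se]. This is a fixed linear operator acting only in $t$, and it preserves smoothness in all variables. We choose it to use only times in $[0,1]\cap I$ and to give zero for $t\le-1$. For $t<0$ the extension is then supported in $|x|\le2K$.

The potentials of $\bar J$ are smooth in $(\varepsilon,t,x)$. For $t\ge1$, (2.2) applies. An $\varepsilon$-derivative of the retarded time produces the operator $-|z|\partial_t$, which preserves the decay rate. Hence the potentials lie in $\mathcal S^{-1}$, and $\mathrm{Ret}_\varepsilon[\bar J]\in\mathcal S^{-2}$. At $\varepsilon=0$ this field is $F_0$.

Let $\tilde J$ be the source of $\tilde h$. In the fast time, the remaining source $J^G-\bar J$ is
$$
\hat J(\varepsilon,\tau)=\begin{cases}\tilde J(\varepsilon,\tau),&\tau\ge0,\\(J^--\bar J)(\varepsilon,\varepsilon\tau),&\tau<0.\end{cases}
$$
Its field is
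$$
(-\nabla\hat\phi-\partial_\tau\hat A,\ \operatorname{curl}\hat A),\qquad(\hat\phi,\hat A)=\int(\hat\rho,\varepsilon\hat\jmath)(\varepsilon,\tau-|z|,x-z)\frac{dz}{|z|}.\tag{5.3}
$$
Polar coordinates, split at $|z|=\tau$, show that this field is smooth for $\varepsilon,\tau\ge0$. It vanishes for $\tau\ge|x|+2K+\tau_*$. We take it as the layer part of $\mathcal TG$. It is $O(\varepsilon)$ because $\hat\rho=0$ at $\varepsilon=0$.

(c) The right side of (5.2) changes by $O(\varepsilon^{k+1})$, with or without the layer part. Hence $\tilde h$ and $\bar h(0)$ change by $O(\varepsilon^{k+1})$.

The outer flow changes by $\varepsilon^k(\delta\Xi,\delta U)+O(\varepsilon^{k+1})$, with $(\delta\Xi,\delta U)$ as in (5.1). So $\bar J$ changes by $\varepsilon^k\delta J+O(\varepsilon^{k+1})$, where $\delta J$ has charge component $\delta\rho$ and $\delta J(0)=0$. This proves the assertions about $\bar h$ and the outer part.

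Since $\delta J(\varepsilon\tau)=O(\varepsilon)$, the source $\hat J$ changes by $O(\varepsilon^{k+1})$. So does the field (5.3). ∎

We now construct
$$G^N=\sum_{k\le N}\varepsilon^k\big(F_k(t,x)+\tilde F_k(t/\varepsilon,x)\big)$$
so that both parts of $\mathcal TG^N-G^N$ are $O(\varepsilon^{N+1})$.

By Lemma 8(b) we may take $G^0=F_0$. Given $G^N$, let $\Delta$ and $\tilde\Delta$ be the coefficients of $\varepsilon^{N+1}$ in the outer and layer parts of $\mathcal TG^N-G^N$. Set
$$F_{N+1}=(1-\mathcal L)^{-1}\Delta,\qquad\tilde F_{N+1}=\tilde\Delta .$$
Lemma 8(c) shows that $G^{N+1}$ has the required property. By Taylor's theorem there are $\varepsilon_N>0$ such that
$$
|\mathcal TG^N-G^N|_0\lesssim\varepsilon^{N+1}\langle t\rangle^{-2}\qquad(0<\varepsilon\le\varepsilon_N).\tag{5.4}
$$

Define $h_k,\tilde h_k,J_k,\tilde J_k$ as the coefficients of $\varepsilon^k$ in $\bar h,\tilde h,\bar J,\tilde J$ for the field $G^N$, with any $N\ge k$. By Lemma 8(c) they do not depend on $N$. By Lemma 8(b), formula (1.2) holds.

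### 5.3 Logarithmic bounds for the density

**Lemma 9.** *For $\bar h$ as in Lemma 8, put $g(\varepsilon,t,y,u)=\bar h(\varepsilon,t,y+tu,u)$. Then $|\partial_y^\alpha\partial_{\varepsilon,u}^\beta g|\lesssim L(t)^{|\beta|}$ for all $\alpha,\beta$.*

*Proof.* We have
$$\partial_tg+a\cdot(\nabla_u-t\nabla_y)g+(\operatorname{div}_ua)\,g=0,$$
where $a$ and $\operatorname{div}_ua$ are evaluated at $(t,y+tu,u)$. Applying $\partial_y^\alpha\partial_{\varepsilon,u}^\beta$ to these two coefficients gives $O(\langle t\rangle^{-2-|\alpha|})$.

Consequently $\partial_y^\alpha\partial^\beta_{\varepsilon,u} g$ solves a transport equation whose sources contain derivatives of $g$ of total order at most $|\alpha|+|\beta|$. The sources are of two kinds:

1. a coefficient $O(\langle t\rangle^{-1})$ times a derivative of order at most $|\beta|-1$ in $(\varepsilon,u)$;
2. a coefficient $O(\langle t\rangle^{-2})$ times a derivative of order at most $|\beta|+1$ in $(\varepsilon,u)$.

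Fix $m\ge1$ and put $\delta=1/(2m)$. The quantity
$$V(t)=\max_{|\alpha|+|\beta|\le m}\langle t\rangle^{-\delta|\beta|}\|\partial_y^\alpha\partial_{\varepsilon,u}^\beta g(t)\|_\infty$$
satisfies $V\lesssim1+\int_0^t(\langle s\rangle^{-1-\delta}+\langle s\rangle^{-2+\delta})V\,ds$, so it is bounded.

Thus every derivative of $g$ is $O(\langle t\rangle^{1/2})$, and the sources of the second kind are integrable in time. The lemma follows by induction on $|\beta|$, for all $\alpha$ simultaneously. ∎

## 6. Proofs of Theorem 1 and Proposition 3

### 6.1 Existence

Let $F^{(0)}=F_0$ and $F^{(i+1)}=\mathcal TF^{(i)}$. Choose $M_0$ such that $F_0\in\mathcal A_1(M_0)$ for all $\varepsilon\le1/(8K)$. Put $M=C_*(M_0+1)+1$ and $\Omega(t)=\int_0^t\omega$.

We claim that all iterates lie in $\mathcal A_1(M)$ when $\varepsilon$ is small. Suppose that $F^{(0)},\dots,F^{(l)}$ do. By (5.4) with $N=0$ and Proposition 6, induction on $i\le l$ gives
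$$
|F^{(i+1)}-F^{(i)}|_0\le C\varepsilon\,\omega\,\frac{(C\Omega)^i}{i!},\qquad\|F^{(i+1)}\|_2\le C\omega\exp(C\Omega),\tag{6.1}
$$
with $C$ independent of $l$. The interpolation inequality on a ball,
$$|w|_m\lesssim|w|_0^{1/2}|w|_{2m}^{1/2},\tag{6.2}$$
then yields $|F^{(l+1)}-F_0|_1\lesssim\varepsilon^{1/2}\omega$. By (4.3) and Lemma 5(c), $F^{(l+1)}\in\mathcal A_1(M)$ provided $\varepsilon\le1/c_0$, with $c_0$ independent of $l$. This proves the claim.

Proposition 6(i) and induction on $m$ now give $\|F^{(i)}\|_m\le C_m\omega\exp(C_m\Omega)$ for all $i$ and $m$. No further smallness of $\varepsilon$ is needed.

By (6.1), Lemma 5 and interpolation, the fields $F^{(i)}$ and their densities converge with all derivatives in $(x,u)$, locally uniformly in $t$. The Maxwell and Vlasov equations give the same for time derivatives. The limit $F$ is a smooth fixed point of $\mathcal T$. By (6.1) and Proposition 6(i),
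$$
|F-F_0|_0\lesssim\varepsilon\omega,\qquad Y_m\lesssim1,\qquad|F|_m\lesssim\langle t\rangle^{-2}\quad\text{for all }m.\tag{6.3}
$$

By (3.2), the flow of $F$ is within $C\varepsilon$ of the Newtonian flow. After increasing $c_0$, the support of $h^F$ therefore lies in $|\xi|,|u|<K/2$, where the cutoffs equal $1$. By Lemma 4, $h^F$ and $\mathrm{Ret}_\varepsilon[J^F]$ give a smooth solution of (RVM) on $I$.

The difference of two solutions with the same data has compact support, by finite propagation speed. The usual $L^2$ energy estimate therefore gives uniqueness.

### 6.2 Error estimates

Fix $N$, and let $P=4N+4$ and $G=G^P$. For $\varepsilon_P\le\varepsilon\le1/c_0$, the estimates follow by bounding each term separately. So assume $\varepsilon\le\varepsilon_P$.

Since $\varepsilon\partial_t=\partial_\tau$ on layer terms, $\|G\|_m\lesssim\langle t\rangle^{-2}$ for all $m$. Write
$$F-G=(\mathcal TF-\mathcal TG)+(\mathcal TG-G).$$
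Proposition 6(ii) and (5.4) give $d'\lesssim\omega d+\varepsilon^P\langle t\rangle^{-2}$. Hence $d\lesssim\varepsilon^P$ on all of $I$. The second estimate of Proposition 6(ii), with $\lambda=\varepsilon^P$, then gives
$$
|F-G|_0\lesssim\varepsilon^{P-1}\langle t\rangle^{-2}.\tag{6.4}
$$

*Fields.* By (6.2)–(6.4), $|F-G|_m\lesssim\varepsilon^{N+1}\langle t\rangle^{-2}$. The terms of $G$ with $k>N$ obey the same bound.

*Sources.* Put $w(\xi)=\langle t\rangle^3(J^F-J^G)(t,\langle t\rangle\xi)$. This function is supported in $|\xi|\le K$ and is bounded in every $C^m$ by Lemma 5(c). By (3.4) and Lemma 5(d), $|\int w\cdot\psi\,d\xi|\lesssim d\,\|\psi\|_{C^1}$. Taking $\psi=w$ gives $\|w\|_{L^2}\lesssim\varepsilon^{P/2}$. Sobolev embedding and interpolation give
$$\|w\|_{C^m}\lesssim\|w\|_{L^2}^{1/2}\|w\|_{H^{2m+4}}^{1/2}\lesssim\varepsilon^{N+1}.$$
It remains to apply Taylor's theorem to $\bar J\in\mathcal S^{-3}$ and to $\tilde J$.

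*Densities.* Lemmas 8 and 9 give $\|\nabla_uh^G\|_\infty\lesssim\langle t\rangle$. By Lemma 5(d) and (6.4), $\|h^F-h^G\|_\infty\lesssim\varepsilon^{P-1}L$. Apply Taylor's theorem to $\tilde h$ and to $\bar h$, using $|\partial_\varepsilon^{N+1}\bar h|\lesssim L^{N+1}$ from Lemma 9. This proves Theorem 1. ∎

### 6.3 Proof of Proposition 3

The zero datum satisfies (D). For spherically symmetric, nonnegative, compactly supported one-species data, Horst [H] and Pankavich [Pa] prove
$$\|E_0\|_\infty\lesssim\langle t\rangle^{-2},\qquad\|\rho_0\|_\infty\lesssim\langle t\rangle^{-3}.$$
The formula $E_0=x|x|^{-3}\int_{|y|\le|x|}\rho_0\,dy$ gives $|\nabla E_0|\lesssim\|\rho_0\|_\infty$. So (D) holds.

For openness, let $f_*^\circ$ satisfy (D), with Newtonian field $F_*$, and choose $K$ for this datum. Let $\|f^\circ-f_*^\circ\|_{C^2}\le\eta\le1$. Run the iteration of §6.1 with $\varepsilon=0$ and data $f^\circ$, starting from $F_*$.

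By (3.3), $|\mathcal TF_*-F_*|_0\lesssim\eta\langle t\rangle^{-2}$. For $m\le2$, the constants in Lemma 5 and Proposition 6 depend on $f^\circ$ only through its $C^2$ norm. The argument of §6.1 therefore applies with $\eta$ as the small parameter, and with Coulomb's formula in place of Maxwell's equations.

It shows that the Vlasov–Poisson solution with data $f^\circ$ satisfies $|E_0|_1\lesssim\langle t\rangle^{-2}$, and that its particles stay in $|x|\le K\langle t\rangle/2$. Outside $\Gamma$, the bound (D) follows directly from Coulomb's formula. ∎

## 7. Proof of Theorem 2

We use the prehistory (1.3) and apply Lemma 8 to $G=G^4$. For small $\varepsilon$, the cutoffs equal $1$ on the support of $\bar h$.

**Step 1: the first order.** Since $\tilde G=O(\varepsilon)$, we have $\tilde h=O(\varepsilon^2)$. As $h^\circ$ is even in $\varepsilon$, this gives $h_1(0)=0$.

The coefficient of $\varepsilon$ in the acceleration is $E_1$. By (1.2), $E_1$ is the Coulomb field of $\rho_1$. Hence $(E_1,0)=\mathcal L(E_1,0)$. Lemma 7 gives $E_1=0$, and then $h_1=0$. By (1.2), $B_1$ is the field defined in §1.1, and $B_2=0$.

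**Step 2: the layer.** Suppose $\tilde G=O(\varepsilon^p)$ with $p\in\{1,2\}$. Then $\tilde h=O(\varepsilon^{p+1})$, and so $\bar\rho(\varepsilon,0)=\rho_0(0)+O(\varepsilon^{p+1})$. By Step 1, $\bar J=J_0+O(\varepsilon^2)$. Taylor expansion at $t=0$ and (1.3) therefore give
$$
\bar\rho(\varepsilon,\varepsilon\tau)=\rho^-(\varepsilon\tau)+O(\varepsilon^{p+1}),\qquad\bar\jmath(\varepsilon,\varepsilon\tau)=j^-(\varepsilon\tau)+O(\varepsilon^2).
$$
By (5.3), the layer part of $\mathcal TG$ is $O(\varepsilon^{p+1})$. Hence so is $\tilde G$.

Applying this twice, we obtain
$$\tilde G=O(\varepsilon^3),\qquad\tilde h=O(\varepsilon^4),\qquad\bar h(0)=h^\circ+O(\varepsilon^4).$$

**Step 3: the second and third orders.** The function $\gamma^{-5}\bar h(t,x,\hat v)$ solves the relativistic Vlasov equation with field $\bar G$ and data $f^\circ+O(\varepsilon^4)$. By (1.2), its $\varepsilon^2$-coefficient and $E_2$ solve (1.1). They are thus the Darwin coefficients.

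Let $D(t)=\int y\rho_0\,dy$ be the dipole moment, so that $\dot D=\int j_0\,dy$. Formula (1.2) and conservation of charge give
$$
E_3=-\nabla|x|^{-1}*\rho_3-\tfrac13\dddot D+\dddot D=-\nabla|x|^{-1}*\rho_3+\tfrac23\dddot D .
$$
The last term is the radiation reaction of [B1]. For one species it vanishes, because $\ddot D=\int\rho_0E_0\,dx=0$.

Since $E_1=B_0=B_2=0$ and $h_1=0$, the function $h_3$ solves the linearized Vlasov equation with force $E_3$. By Step 2, $h_3(0)=0$. As in Step 1, it follows that $E_3=0$ and $h_3=0$. Theorem 1 now gives the stated bounds on $|E-E^D|_m$ and $|B-B^D|_m$.

**Step 4: the distribution function.** Put $g_k(t,y,u)=h_k(t,y+tu,u)$ and $v_\lambda=v/\sqrt{1+\lambda|v|^2}$. For $0\le\lambda\le\varepsilon^2$ define
$$
\Phi(\lambda)=(1+\lambda|v|^2)^{-5/2}\,(g_0+\lambda g_2)(t,x-tv_\lambda,v_\lambda).
$$
This vanishes for $|v|>K$. By Step 3, $\Phi(0)=f_0$ and $\Phi'(0)=f_2$. Theorem 1 with $N=3$ gives $|f-\Phi(\varepsilon^2)|\lesssim\varepsilon^4L^4$. By Lemma 9,
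$$|\Phi'(0)|\lesssim\langle t\rangle,\qquad|\Phi''(\lambda)|\lesssim(1+\lambda L^2)\langle t\rangle^2 .$$

For $t\le\varepsilon^{-2}$, Taylor's theorem gives $|f-f^D|\lesssim\varepsilon^4\langle t\rangle^2$. For $t\ge\varepsilon^{-2}$, we simply use $|f|+|f^D|\lesssim1+\varepsilon^2\langle t\rangle\lesssim\varepsilon^4\langle t\rangle^2$.

**Step 5: optimality.** Fix $t>0$. By Theorem 1 with $N=4$, the function $c^4(f-f^D)$ converges uniformly as $c\to\infty$. By Lemma 9 its limit is
$$
h_4+\tfrac12\Phi''(0)=\tfrac18t^2|v|^4\,\big((v\cdot\nabla_y)^2g_0\big)(t,x-tv,v)+O(\langle t\rangle L^2).\tag{7.1}
$$

Along Newtonian characteristics, $(X-tU)'=-tE_0$. So $g_0$ is supported in $|y|\lesssim L$.

Let $\delta=\frac12\max f^\circ$. The set $\{f_0(t)\ge\delta\}$ carries a fixed positive mass, while $\rho_0\lesssim\langle t\rangle^{-3}$. It therefore contains a point $(x,v)$ with $|x|\gtrsim t$. Since $|x-tv|\lesssim L$, this point has $|v|\gtrsim1$ when $t$ is large.

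Consider the line through $y=x-tv$ in the direction $v/|v|$. On it, $g_0(t,\cdot,v)$ takes a value at least $\delta$ and vanishes outside a segment of length $\lesssim L$. Its second derivative along the line is thus $\gtrsim L^{-2}$ somewhere. For large $t$, the supremum of the absolute value of (7.1) is therefore $\gtrsim t^2/L^2$.

**Step 6: the magnetic field outside $\Gamma$.** Let $|x|\ge K\langle t\rangle$. Then $z=x-y$ satisfies $|z|\ge1$ for all source points $y$. Put $j^*=j^-$ at negative times and $j^*=j_0$ at nonnegative times. By (1.3), $j^*$ is $C^1$ in time.

On the supports at times $s\ge0$ we have $\langle s\rangle\gtrsim1+|y|$. Hence $j_0\in\mathcal S^{-3}$ and Theorem 1 with $N=1$ give, at all times,
$$
|\partial_t^2j^*|\lesssim(1+|y|)^{-5},\qquad|\nabla(j-j^*)|\lesssim\varepsilon^2(1+|y|)^{-4}.
$$
By the second bound, the magnetic field generated by $j-j^*$ is at most $C\varepsilon^3$. The field generated by $j^*$ is
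$$
\varepsilon\int\big(j^*+\varepsilon|z|\partial_tj^*\big)(t-\varepsilon|z|,y)\times\frac{z}{|z|^3}\,dy .
$$
By Taylor's theorem, the first factor differs from $j_0(t,y)$ by at most $C\varepsilon^2|z|^2(1+|y|)^{-5}$. So this field differs from $\varepsilon B_1$ by at most $C\varepsilon^3$, uniformly in $(t,x)$. ∎
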